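\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amstext}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title[The $(p,p)$ property in families of separated $d$-intervals]{The $(p,p)$ property in families of separated $d$-intervals: a doubly logarithmic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaiser and Rabinovich proved that a family of separated $d$-intervals in which every $\lceil\log_2(d+2)\rceil$ members intersect can be pierced by $d$ points. Bj\"orner, Matou\v{s}ek and Ziegler asked whether a constant can replace the logarithm. We show that the least $p$ for which the $(p,p)$ property guarantees $d$ piercing points is $(3+o(1))\log_3\log d$. More generally, for fixed $p$ and large $d$, the maximum piercing number under the $(p,p)$ property lies between $d^{1+\Omega(3^{-p/3}/p)}$ and $d^{1+O(3^{-p/3})}$. The best previous upper bound, due to Zerbib, was $d^{1+1/(p-1)}$. The upper bound extends to subtrees of $d$ trees and to graphs of bounded tree-width.
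\end{abstract}

\maketitle

\section{Introduction}

Fix $d$ pairwise disjoint open segments in $\mathbb R$, which we call {\em lines}. Choosing a non-empty closed interval in each line and taking the union gives a {\em separated $d$-interval}. We regard a finite family $H$ of such sets as a hypergraph and call its members {\em edges}. A {\em cover} of $H$ is a set of points meeting every edge. The least size of a cover is denoted by $\tau(H)$, its fractional relaxation by $\tau^*(H)$, and the largest number of pairwise disjoint edges by $\nu(H)$.

Tardos \cite{tardos} (for $d=2$) and Kaiser \cite{kaiser} proved by topological arguments that $\tau\le (d^2-d)\nu$ for $d\ge2$. Alon \cite{alon} gave an elementary proof of $\tau\le 2d^2\nu$. Matou\v{s}ek \cite{matousek} constructed pairwise intersecting separated $d$-intervals with $\tau=\Omega(d^2/\log^2 d)$.

A hypergraph has the {\em $(p,q)$ property} if any $p$ of its edges include $q$ with a common point. For $p\ge2$, let $f(p,d)$ be the maximum of $\tau(H)$ over hypergraphs of separated $d$-intervals in which every $p$ or fewer edges have a common point. For hypergraphs with at least $p$ edges, this condition is the $(p,p)$ property. Equivalently, $f(p,d)$ is the number of axis-parallel hyperplanes needed, in the worst case, to meet a finite family of boxes in $\mathbb R^d$ any $p$ of which are met by one such hyperplane. Let $p_0(d)$ be the least $p\ge2$ with $f(p,d)\le d$.

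Kaiser and Rabinovich \cite{KR} proved that $p_0(d)\le\lceil\log_2(d+2)\rceil$, and Zerbib \cite{zerbib} proved that
\begin{equation}\label{eq:zerbib}
f(p,d)\le d^{1+\frac1{p-1}}.
\end{equation}
Bj\"orner, Matou\v{s}ek and Ziegler \cite{BMZ} asked whether the logarithm in the theorem of Kaiser and Rabinovich can be replaced by a constant. The lower bound recorded there is $3$; see \cite{MO} for recent examples and colorful versions. Keller and Smorodinsky \cite{KS} recently noted that no lower bound matching \eqref{eq:zerbib} was known.

We show that the excess $1/(p-1)$ in \eqref{eq:zerbib} can be replaced by a quantity that is exponentially small in $p$, and we determine the base of the exponential. Let $E_p$ be the largest product of positive integers with sum $p$. Thus
$$E_2,E_3,E_4,\ldots=2,3,4,6,9,12,18,27,\ldots,$$
and $0.9\cdot3^{p/3}\le E_p\le3^{p/3}$ for $p\ge2$.

\begin{theorem}\label{upper}
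For all $p\ge2$ and $d\ge1$ we have $f(p,d)\le d^{1+\frac1{E_p-1}}$.
\end{theorem}

This improves \eqref{eq:zerbib} for every $p\ge5$. Our main result is a nearly matching construction.

\begin{theorem}\label{lower}
There are absolute constants $c,C>0$ such that, whenever $p\ge2$ and $\log d\ge Cp^33^{p/3}$,
$$f(p,d)\ge d^{1+\frac{c}{p\,3^{p/3}}}.$$
\end{theorem}

In particular, no fixed $p$ forces $\tau=O(d)$, so the question of Bj\"orner, Matou\v{s}ek and Ziegler has a negative answer. The two bounds are close enough to determine the threshold asymptotically.

\begin{theorem}\label{threshold}
$p_0(d)=3\log_3\log d+O(\log\log\log d)$.
\end{theorem}

The cover found by Kaiser and Rabinovich has one point on each line, whereas our upper bounds need the freedom to put many points on the same line. Our lower bounds hold for arbitrary covers. We do not determine the exact exponent of $f(p,d)$ for fixed $p\ge3$: Theorems \ref{upper} and \ref{lower} give its excess over $1$ up to a factor $O(p)$.

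A standard deletion argument (compare \cite{KST,KS}) transfers the upper bounds to the $(p,q)$ property.

\begin{corollary}\label{pq}
Let $H$ be a hypergraph of at least $p$ separated $d$-intervals with the $(p,q)$ property, and suppose that $m=\lfloor p/(p-q+1)\rfloor\ge2$. Then $\tau(H)\le p-q+1+f(m,d)$. In particular, $\tau(H)\le p-q+1+d$ if $m\ge p_0(d)$.
\end{corollary}

Following Alon \cite{alon1}, one may replace the lines by graphs.

\begin{theorem}\label{trees}
Let $G_1,\dots,G_d$ be disjoint graphs, and let every edge of $H$ be a union of $d$ non-empty connected subgraphs, one in each $G_i$. Suppose that every $p$ or fewer edges of $H$ share a vertex, where $p\ge2$. If the $G_i$ are trees, then $\tau(H)\le2d^{1+\frac1{E_p-1}}$. If they have tree-width at most $k$, then $\tau(H)\le2(k+1)d^{1+\frac1{E_p-1}}$.
\end{theorem}

Theorem \ref{upper} is proved in Section \ref{sec:upper}. It applies the topological argument of \cite{KR,AKZ,zerbib} repeatedly, each time moving all the points to those lines on which the edges chosen so far still intersect.

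Sections \ref{sec:lemmas}--\ref{sec:lower} prove Theorem \ref{lower}. To each small point set we assign an edge avoiding it, built from random sets indexed by a {\em name}. A point set can be biased against only a few names. We choose the names so that any $p$ point sets can be ordered with none of them biased against its own name or a later one. The corresponding edges can then be intersected one at a time, and the losses obey the same recursion as in the upper bound.

Theorem \ref{threshold} and Corollary \ref{pq} are deduced in Section \ref{sec:threshold}, and Theorem \ref{trees} in Section \ref{sec:trees}.

\section{The upper bound in families of separated $d$-intervals}\label{sec:upper}

We use Komiya's theorem in the following form, in which only the vertices of the polytope carry sets.

\begin{theorem}[Komiya, \cite{komiya}]\label{komiya}
Let $\Pi$ be a polytope, and let an open set $B_y\subseteq\Pi$ be given for every vertex $y$. Suppose that each face of $\Pi$ is covered by the sets $B_y$ of its own vertices. Then there is a set $Y$ of vertices whose convex hull contains the barycenter of $\Pi$, and for which $\bigcap_{y\in Y}B_y\ne\emptyset$.
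\end{theorem}

The first part of the next proof follows \cite{AKZ,zerbib}.

\begin{lemma}\label{step}
Let $H$ be a hypergraph of separated $d$-intervals with $\tau(H)>t>0$, let $J$ be a set of $r\ge1$ lines, and put $a=\lfloor t/r\rfloor+1$. For every $m\ge2$ there are $m$ edges, not necessarily distinct, that have a common point on at most $r/a^{m-1}$ lines of $J$.
\end{lemma}

\begin{proof}
Identify each line with $(0,1)$, and let $\Pi$ be the product of $r$ simplices of dimension $a-1$. A point $x\in\Pi$ prescribes the lengths of $a$ consecutive open segments, possibly empty, in each line of $J$. These segments are separated by at most $r(a-1)\le t$ points in total.

A vertex $y$ of $\Pi$ selects one of the $a$ segments on each line of $J$. Let $B_y$ be the set of those $x$ for which some edge has its component inside the selected segment on every line of $J$. This set is open. Since $\tau(H)>t$, every $x$ belongs to some $B_y$. An empty segment contains no component, so this $y$ is a vertex of every face containing $x$.

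Theorem \ref{komiya} gives a point $x$ and a convex combination of vertices $y$ with $x\in B_y$ that equals the barycenter. Choose a witnessing edge for each of these vertices. We obtain a random edge whose component on each line of $J$ lies in each of the $a$ segments with probability $1/a$.

Take $m$ independent copies of this random edge. They can have a common point on a given line of $J$ only if their components there lie in the same segment, which has probability $a^{1-m}$. The lemma follows by taking expectations.
\end{proof}

\noindent{\em Proof of Theorem \ref{upper}.}
Write $p=m_1+\dots+m_s$ with all $m_j\ge2$ and $m_1\cdots m_s=E_p$. Let $t=d^{E_p/(E_p-1)}$, and suppose that $\tau(H)>t$ although every $p$ or fewer edges intersect.

Let $J_0$ be the set of all lines. Given $J_{j-1}$, apply Lemma \ref{step} to it with $m=m_j$. Let $J_j$ consist of the lines of $J_{j-1}$ on which the resulting $m_j$ edges have a common point. A point common to all the edges chosen so far must lie on a line of $J_j$, so $J_j\ne\emptyset$. Writing $r_j=|J_j|$ and using $a>t/r_{j-1}$, we get
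\begin{equation}\label{eq:power}
\frac{r_j}{t}<\Big(\frac{r_{j-1}}{t}\Big)^{m_j}.
\end{equation}
Hence $r_s<t(d/t)^{E_p}=1$, a contradiction.
\qed

\section{Lemmas on names and on weights}\label{sec:lemmas}

The first lemma amounts to a digraph without short cycles in which every small set of vertices has a common in-neighbor. The existence of such digraphs was proved by Anbalagan, Huang, Lovett, Norin, Vetta and Wu \cite{AHLNVW}. We need a bound on the size, and give a direct construction.

\begin{lemma}\label{names}
Let $p,\ell\ge2$. There is a set $I$ with $|I|\le(3\ell^p)^{2\ell^{p-1}}$, and an element $\alpha(\Lambda)\in I$ for each $\Lambda\subseteq I$ with $|\Lambda|\le\ell$, with the following property. Any $p$ such sets, not necessarily distinct, can be numbered $\Lambda_1,\dots,\Lambda_p$ so that $\alpha(\Lambda_j)\notin\Lambda_i$ whenever $i\le j$.
\end{lemma}

\begin{proof}
Let $I$ consist of the sequences $(X_0,\dots,X_{p-1})$ of subsets of $[2\ell^p]=\{1,\dots,2\ell^p\}$ with $|X_k|\le\ell^k$. It has at most $(2\ell^p+1)^{1+\ell+\dots+\ell^{p-1}}$ elements, which gives the stated bound.

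Given $\Lambda$, for $1\le k\le p$ let $X_k(\Lambda)$ be the union of the sets $X_{k-1}$ over all sequences in $\Lambda$. Then $|X_k(\Lambda)|\le\ell^k$, so some $x(\Lambda)\in[2\ell^p]$ lies in none of $X_1(\Lambda),\dots,X_p(\Lambda)$. Put $X_0(\Lambda)=\{x(\Lambda)\}$ and $\alpha(\Lambda)=(X_0(\Lambda),\dots,X_{p-1}(\Lambda))$.

Given $p$ sets, draw an arc from $\Lambda$ to $\Lambda'$ if $\alpha(\Lambda')\in\Lambda$. In this case $X_{k-1}(\Lambda')\subseteq X_k(\Lambda)$ for $1\le k\le p$. A directed cycle of length $m\le p$ through $\Lambda$, including a loop, would therefore give $x(\Lambda)\in X_m(\Lambda)$, which is false. So the digraph is acyclic, and we may number the sets so that all arcs go from larger to smaller indices.
\end{proof}

The second lemma is the source of the number $3^{p/3}$ in the construction. For a finite collection $S$ of pairs $(D_i,w_i)$ of non-negative integers, and an integer $s\ge0$, write
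$$F_S(s)=\sum_{i:\,D_i\le s}w_i\ -\ s.$$
We say that a pair $(D,w)$ {\em fits} $S$ if there is an integer $s\ge0$ with
\begin{equation}\label{eq:fit}
w\le F_S(s)+7\qquad\text{and}\qquad s+w\le D+3.
\end{equation}

\begin{lemma}\label{growth}
If each of the pairs $(D_1,w_1),\dots,(D_m,w_m)$ fits the collection of its predecessors, then $w_1+\dots+w_m\le23\cdot3^{m/3}$.
\end{lemma}

\begin{proof}
Let $S$ be any initial part of the sequence. Write $F=F_S$, and let $n(s)$ be the number of pairs in $S$ with $D_i\le s$. We prove by induction on $n(s)$ that
\begin{equation}\label{eq:growth}
F(s)+10\le10\cdot3^{n(s)/3}.
\end{equation}
If all these pairs have $w_i\le3$, and in particular if there are none, then $F(s)\le3n(s)$. In this case \eqref{eq:growth} follows from $3^{x/3}\ge1+x/3$.

Otherwise choose among them a pair with the largest $w_i$, so that $w_i\ge4$. Let $s'$ witness that it fits its predecessors. Then $w_i\le F(s')+7$ and $s-s'\ge D_i-s'\ge w_i-3>0$. In particular $s'<D_i\le s$, so $k=n(s)-n(s')\ge1$. We have
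$$F(s)\le F(s')+kw_i-(w_i-3)\le kF(s')+7(k-1)+3.$$
For $k\ge2$ this gives $F(s)+10\le k(F(s')+10)$, and \eqref{eq:growth} follows from the induction hypothesis and $k\le3^{k/3}$. For $k=1$ it gives $F(s)\le F(s')+3$, and \eqref{eq:growth} follows because $10(3^{1/3}-1)>3$.

Now \eqref{eq:fit} and \eqref{eq:growth} give $w_i\le10\cdot3^{(i-1)/3}$ for every $i$. Summing the geometric series completes the proof.
\end{proof}

\section{Random sets in a forest}\label{sec:forest}

Throughout this section and the next, $p\ge2$ is given, $L=\lceil30\cdot3^{p/3}\rceil$, and $K$ and $n$ are integers with
\begin{equation}\label{eq:range}
K\ge2^{C_1p^2},\qquad K^{12pL}\le n\le K^{13pL},
\end{equation}
where $C_1$ is a large absolute constant. Put
\begin{gather*}
\eps=\frac1{10p},\qquad \eta=K^{-3L},\qquad \ell=K^{8L},\\
b=\lceil\log_2(1/\eta)\rceil,\qquad B=p(L+1)^2b,\qquad R=\lfloor\sqrt K\rfloor.
\end{gather*}
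Since $L=2^{O(p)}$ and $B=2^{O(p)}\log K$, we can choose $C_1$ so that
\begin{equation}\label{eq:K}
800p^24^p(L+1)^2\le K,\qquad 13pL\log_2K+1\le K,\qquad B^{p+3}<R.
\end{equation}

Consider a forest of $n$ complete $K$-ary trees, with roots at depth $0$ and leaves at depth $L$. For a set $Y$ of leaves, let $\|Y\|$ be the proportion of all leaves of the forest that belong to $Y$. When a node or a set of nodes is measured, it stands for the set of leaves below it. For a set $U$ of nodes, $\overline U$ denotes the set of leaves lying below no node of $U$. A {\em $(D,w)$-set} is a set of nodes of depth $D$ having at most $K^w$ nodes in each tree.

Let $I$ be the set given by Lemma \ref{names} for $p$ and $\ell$, and call its elements {\em names}. A {\em type} is a quadruple $\theta=(i,\alpha,D,w)$ consisting of a {\em position} $i\in[p]$, a name $\alpha\in I$, a {\em depth} $D$ and a {\em weight} $w=w(\theta)$, with $D,w\in\{0,\dots,L\}$. For each type let $A_\theta$ be a random set of nodes of depth $D$, in which each node is included with probability $K^{-w}$. All these choices are independent.

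A {\em configuration} is a set $S$ of types with distinct positions and total weight $w(S)\le L$. Let $O(S)$ be the set of leaves lying below a node of $A_\theta$ for every $\theta\in S$, and define
$$\mu_S(Y)=K^{w(S)}\,\|O(S)\cap Y\|.$$
We apply the notation $F_S$ and the word ``fits'' to $S$ through the pairs $(D,w)$ of its types.

A {\em container} is a pair $(T,g)$, where $0\le g\le L$ and $T$ is a configuration all of whose types have depth at most $g$. The set $O(T)$ is then a union of nodes of depth $g$, which we call the nodes of the container. Their expected number is
$$\sigma(T,g)=nK^{g-w(T)}.$$

Finally, a type $\theta$ is {\em exceptional} for a $(D,w)$-set $U$ if one of the following holds.
\begin{itemize}
\item[(i)] For some configuration $S$ whose positions are all smaller than that of $\theta$,
$$\|O(S)\cap A_\theta\cap\overline U\|>K^{-w(\theta)}\|O(S)\cap\overline U\|+\eta.$$
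\item[(ii)] The type $\theta$ has depth $D$ and weight $w$, and more than $2\eta n$ trees contain more than $b$ nodes belonging to both $A_\theta$ and $U$.
\end{itemize}

\begin{lemma}\label{random}
The sets $A_\theta$ can be chosen so that the following hold.
\begin{itemize}
\item[(a)] Every configuration satisfies $\frac12<K^{w(S)}\|O(S)\|<2$.
\item[(b)] For all configurations $S,S'$ and all $0\le s\le L$,
$$\sum_{v\text{ of depth }s}\mu_S(v)\mu_{S'}(v)\le2\sum_{g=s}^L\frac1{\sigma(T_g,g)},$$
where $T_g$ is the set of types in $S\cap S'$ of depth at most $g$.
\item[(c)] For all $0\le D,w\le L$ and every $(D,w)$-set $U$, at most $4pK^{7L}$ types are exceptional for $U$.
\end{itemize}
\end{lemma}

\begin{proof}
We use Hoeffding's inequality \cite{hoeffding}: an average of $n$ independent variables in $[0,1]$ exceeds its mean by more than $\eta$ with probability at most $e^{-2\eta^2n}$, and the same holds for the lower tail. The variables will correspond to the $n$ trees.

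We have $|I|\le\exp(K^{8pL})$ and $\eta^2n\ge K^{9pL}$. Thus the number of types and the number of configurations are both at most $\exp(2pK^{8pL})\le e^{\eta^2n/4}$.

Choose a uniformly random node of depth $s$ and two independent uniformly random leaves $z,z'$ below it. For given sets $A_\theta$, let $\gamma_s(S,S')$ be the probability that $z\in O(S)$ and $z'\in O(S')$. By Hoeffding's inequality and a union bound, with probability greater than $1/2$ every $\gamma_s(S,S')$ is within $\eta$ of its expectation. Suppose that this happens. Taking $S'=\emptyset$ gives (a).

The deepest common ancestor of $z$ and $z'$ has depth $g$ with probability at most $K^{s-g}$. For such a pair of leaves, the probability over the sets $A_\theta$ that $z\in O(S)$ and $z'\in O(S')$ equals $K^{w(T_g)-w(S)-w(S')}$. In particular $\mathbb E\gamma_s(S,S')\ge K^{-2L}\ge\eta$, and so
$$\gamma_s(S,S')\le2\,\mathbb E\gamma_s(S,S')\le2K^{-w(S)-w(S')}\sum_{g=s}^LK^{s-g+w(T_g)}.$$
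The left side of (b) equals $K^{w(S)+w(S')}\gamma_s(S,S')/(nK^s)$, so (b) follows.

For (c), fix $D,w,U$ and a position $j$, and condition on all sets $A_\theta$ of positions smaller than $j$. The events that the types of position $j$ are exceptional are then independent. For a given $S$, the inequality in (i) has probability at most $e^{-2\eta^2n}$. In (ii), a given tree contains more than $b$ of the nodes in question with probability at most $1/(b+1)!\le2^{-b}\le\eta$, so (ii) also has probability at most $e^{-2\eta^2n}$. Hence each type is exceptional with probability at most $e^{-\eta^2n}$.

Put $\ell_0=4K^{7L}$. The probability that at least $\ell_0$ types of position $j$ are exceptional is at most
$$\big(e^{\eta^2n/4}e^{-\eta^2n}\big)^{\ell_0}\le e^{-\eta^2n\ell_0/2}=e^{-2nK^L}.$$
There are at most $p(L+1)^22^{nK^L}$ choices of $D,w,U,j$. So (c) fails with probability less than $1/2$.
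\end{proof}

From now on the sets $A_\theta$ are fixed as in Lemma \ref{random}. By (a), a container $(T,g)$ has at most $2\sigma(T,g)$ nodes.

The next lemma says that all the sets $O(S)$ that are noticeably concentrated on a set $N$ lie in a set not much larger than $N$. Its proof uses the duality between fractional covers and spread measures, familiar from the study of thresholds \cite{talagrand}.

\begin{lemma}\label{containers}
For every set $N$ of nodes of depth $s$ there is a family $\X$ of containers $(T,g)$ with $g\ge s$ such that
$$\sum_{(T,g)\in\X}\sigma(T,g)\le K|N|/4,$$
and every configuration $S$ with $\mu_S(N)>\eps$ satisfies $T\subseteq S$ for some $(T,g)\in\X$.
\end{lemma}

\begin{proof}
In this proof, containers have $g\ge s$, and $S,S'$ range over the configurations giving $N$ measure greater than $\eps$. For each $S$ there are at most $\kappa=2^p(L+1)$ containers with $T\subseteq S$, and there is at least one.

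Consider the linear program that minimizes $\sum\sigma(T,g)y_{T,g}$ over $y\ge0$, subject to $\sum_{(T,g):\,T\subseteq S}y_{T,g}\ge1$ for each $S$. Its dual maximizes $V=\sum_Sx_S$ over $x\ge0$, subject to $\sum_{S\supseteq T}x_S\le\sigma(T,g)$ for each container. For a feasible $x$, the Cauchy--Schwarz inequality and Lemma \ref{random}(b) give
\begin{align*}
(\eps V)^2&\le\Big(\sum_{v\in N}\sum_Sx_S\mu_S(v)\Big)^2
\le|N|\sum_{S,S'}x_Sx_{S'}\sum_{v\text{ of depth }s}\mu_S(v)\mu_{S'}(v)\\
&\le2|N|\sum_Sx_S\sum_{(T,g):\,T\subseteq S}\frac1{\sigma(T,g)}\sum_{S'\supseteq T}x_{S'}
\le2\kappa|N|V.
\end{align*}
The optimum is therefore at most $2\kappa|N|/\eps^2$.

Take an optimal $y$, and let $\X$ consist of the containers with $y_{T,g}\ge1/\kappa$. Every $S$ has such a container with $T\subseteq S$. The sum of $\sigma$ over $\X$ is at most $2\kappa^2|N|/\eps^2$, which is at most $K|N|/4$ by \eqref{eq:K}.
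\end{proof}

For a set of roots, we can also arrange that few of the containers' nodes lie in any one tree.

\begin{lemma}\label{roots}
For every set $M$ of roots there are $(g,2)$-sets $Q_g(M)$, $0\le g\le L$, with the following property. For every configuration $S$ with $\mu_S(M)>\eps$ there is a $g$ such that
$$\mu_S\big(\overline{Q_g(M)}\big)\le\eps\qquad\text{and}\qquad nK^{-F_S(g)}\le K|M|.$$
\end{lemma}

\begin{proof}
Put $M_0=M$. Given $M_k$, let $\X_k$ be the family obtained from it by Lemma \ref{containers}. The containers of $\X_k$ have at most $K|M_k|/2$ nodes altogether. Let $M_{k+1}$ be the set of roots of trees containing more than $K$ of these nodes. Then $|M_{k+1}|\le|M_k|/2$, so $M_k$ is non-empty for at most $\log_2n+1\le K$ indices $k$.

For each such $k$, take the nodes of depth $g$ of containers in $\X_k$ that lie outside the trees rooted in $M_{k+1}$. Let $Q_g(M)$ be the set of all nodes taken. It has at most $K^2$ nodes in each tree.

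Given $S$, let $k$ be the last index with $\mu_S(M_k)>\eps$, and choose $(T,g)\in\X_k$ with $T\subseteq S$. Since $O(S)\subseteq O(T)$, every leaf of $O(S)$ lies below $Q_g(M)$ or below $M_{k+1}$, and $\mu_S(M_{k+1})\le\eps$. Moreover, $F_S(g)\ge w(T)-g$, so
$$nK^{-F_S(g)}\le\sigma(T,g)\le K|M_k|\le K|M|.\qedhere$$
\end{proof}

\section{The lower bound in families of separated $d$-intervals}\label{sec:lower}

Call a set $N$ of nodes an {\em obstacle} if it has at most $Kn$ nodes of each depth. Obstacles will represent the point sets that we must avoid. We first show that one collection of sets, depending only on the obstacle, is able to respond to every configuration.

\begin{lemma}\label{response}
For every obstacle $N$ there are $(D,w)$-sets $U_{D,w}$, $0\le D,w\le L$, containing no node of $N$, with the following property. For every configuration $S$ with $w(S)\le L-5$ there is a pair $(D,w)$ that fits $S$ and satisfies $\mu_S(\overline{U_{D,w}})\le2\eps$.
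\end{lemma}

\begin{proof}
Let $N_D$ be the set of nodes of $N$ of depth $D$. We define a set $V_D$ of nodes of depth $D$ for each $1\le D\le L$. Let $V_1$ consist of all nodes of depth $1$. For $D\ge2$, apply Lemma \ref{containers} to $N_{D-1}$. Take the ancestors at depth $D-1$ of all nodes of the resulting containers (a node counts as its own ancestor), and let $V_D$ consist of their children. In both cases $|V_D|\le K^3n$. For $D\ge2$, the set $O(S)$ lies entirely below $V_D$ whenever $\mu_S(N_{D-1})>\eps$.

For $0\le u\le D$, let $M_{D,u}$ be the set of roots of trees containing more than $K^u$ nodes of $V_D$. Then
$$|M_{D,u}|\le K^{3-u}n\qquad\text{and}\qquad M_{D,D}=\emptyset.$$
We list two kinds of sets of nodes of depth $D$, each with an associated number $w$.
\begin{itemize}
\item[(1)] For $0\le u\le D$: the nodes of $V_D$ outside the trees rooted in $M_{D,u}$. Here $w=u+1$.
\item[(2)] For $0\le u<D$ and $0\le g\le L$: the nodes of depth $D$ that are ancestors or descendants of a node of $Q_g(M_{D,u})$. Here $w=\max\{D-g,0\}+3$.
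\end{itemize}
Each listed set has at most $K^{w-1}$ nodes in each tree, and at most $1+(L+1)^2\le K$ of them have the same $D$ and $w$. Let $U_{D,w}$ be their union with the nodes of $N$ removed. This is a $(D,w)$-set; it is empty if no set was listed for $(D,w)$.

Now let $S$ be given, and let $D\ge1$ be least with $\mu_S(N_D)\le\eps$. Since $\mu_S(N_g)\le K^{w(S)+1-g}$ for every $g$, we have $D\le w(S)+2\le L-3$. By minimality, $O(S)$ lies below $V_D$. It suffices to find a listed set of depth $D$ that misses at most $\eps$ of the measure $\mu_S$, and whose pair $(D,w)$ fits $S$. Every such set has $w\le D+3\le L$.

Let $u$ be least with $\mu_S(M_{D,u})\le\eps$. If $u=0$, take the set (1) for this $u$. Then $w=1$, and \eqref{eq:fit} holds with $s=0$.

Suppose that $u\ge1$. Lemma \ref{roots}, applied to $M_{D,u-1}$, gives a $g$ for which $Q_g(M_{D,u-1})$ misses at most $\eps$ of $\mu_S$ and $nK^{-F_S(g)}\le K^{5-u}n$. Thus
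$$u\le F_S(g)+5.$$
If $g+u\le D$, take the set (1) for $u$. Then $w=u+1$, and \eqref{eq:fit} holds with $s=g$.

If $g+u>D$, take the set (2) for $u-1$ and $g$. When $g\le D$ we have $w=D-g+3\le u+2$, so \eqref{eq:fit} holds with $s=g$. When $g>D$ we have $w=3$, and \eqref{eq:fit} holds with $s=0$.
\end{proof}

\begin{lemma}\label{intersect}
To every obstacle $N$ one can assign a set $Z(N)$ of nodes, containing no node of $N$ and at most $B$ nodes of each tree, with the following property. For any obstacles $N^1,\dots,N^p$, some leaf lies below a node of each of $Z(N^1),\dots,Z(N^p)$.
\end{lemma}

\begin{proof}
Given $N$, fix sets $U_{D,w}$ as in Lemma \ref{response}. Let $\Lambda$ be the set of names of all types that are exceptional for at least one of them. By Lemma \ref{random}(c),
$$|\Lambda|\le4p(L+1)^2K^{7L}\le\ell.$$
Let $\alpha=\alpha(\Lambda)$ be the name given by Lemma \ref{names}. That lemma implies in particular that $\alpha\notin\Lambda$.

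For each of the $p(L+1)^2$ types $\theta=(i,\alpha,D,w)$ with this name, select the nodes belonging to both $A_\theta$ and $U_{D,w}$. Call a tree {\em crowded} if one of these types selects more than $b$ nodes in it. Let $Z(N)$ consist of the selected nodes in trees that are not crowded. It has at most $B$ nodes in each tree. Since $\alpha\notin\Lambda$, at most $2p(L+1)^2\eta n$ trees are crowded. Consequently, for every configuration $S$, the leaves of the crowded trees have $\mu_S$-measure at most $2p(L+1)^2\eta K^L\le\eps$.

Consider $p$ obstacles, with lists $\Lambda_i$, names $\alpha_i$ and sets $U^i_{D,w}$. By Lemma \ref{names}, we may number them so that
\begin{equation}\label{eq:order}
\alpha_j\notin\Lambda_i\quad\text{whenever }i\le j.
\end{equation}
We construct configurations $\emptyset=S_0\subset S_1\subset\dots\subset S_p$. Given $S_{i-1}$, apply Lemma \ref{response} to $N^i$ and $S_{i-1}$. It gives a pair $(D_i,w_i)$ fitting $S_{i-1}$ such that $U^i:=U^i_{D_i,w_i}$ satisfies $\mu_{S_{i-1}}(\overline{U^i})\le2\eps$. Put
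$$\theta_i=(i,\alpha_i,D_i,w_i),\qquad S_i=S_{i-1}\cup\{\theta_i\}.$$
By Lemma \ref{growth}, $w(S_i)\le23\cdot3^{p/3}\le L-5$. So $S_i$ is a configuration and the process can continue.

By \eqref{eq:order}, no $\theta_j$ with $j\ge i$ is exceptional for $U^i$. Therefore
$$\mu_{S_j}(\overline{U^i})\le\mu_{S_{j-1}}(\overline{U^i})+\eta K^L\qquad(j\ge i),$$
and it follows that $\mu_{S_p}(\overline{U^i})\le2\eps+p\eta K^L\le3\eps$.

Discard from $O(S_p)$, for each $i$, the leaves of $\overline{U^i}$ and the leaves of the trees that are crowded for $N^i$. The discarded leaves have $\mu_{S_p}$-measure at most $4p\eps<1/2$. By Lemma \ref{random}(a), some leaf $z$ remains. Its ancestor at depth $D_i$ belongs to both $A_{\theta_i}$ and $U^i$, and lies in a tree that is not crowded for $N^i$. This ancestor is in $Z(N^i)$, as required.
\end{proof}

It remains to pass from $B$ nodes in each tree to one interval on each line.

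\begin{lemma}\label{choice}
For each tree there are maps $\phi_1,\dots,\phi_R$, each choosing an element from every non-empty set of at most $B$ nodes of the tree, with the following property. If $Z_1,\dots,Z_p$ are such sets, each containing an ancestor of a leaf $z$, then for some $\rho$ all the nodes $\phi_\rho(Z_1),\dots,\phi_\rho(Z_p)$ are ancestors of $z$.
\end{lemma}

\begin{proof}
Choose all values $\phi_\rho(Z)$ uniformly and independently. For given $Z_1,\dots,Z_p$ and $z$, each $\rho$ succeeds with probability at least $B^{-p}$; this remains true when some of the sets coincide. A tree has at most $2K^L$ nodes, so there are at most $(3K^L)^{pB+1}\le e^{B^3}$ choices of $Z_1,\dots,Z_p,z$. The total probability of failure is at most $\exp(B^3-RB^{-p})$, which is less than $1$ by \eqref{eq:K}.
\end{proof}

\noindent{\em Proof of Theorem \ref{lower}.}
Let $K$ be the largest integer with $K^{12pL+1}\le d$. If $C$ is large enough, the hypothesis on $d$ gives $K\ge2^{C_1p^2}$. Also $d<(K+1)^{12pL+1}\le K^{13pL}$. With $R=\lfloor\sqrt K\rfloor$ and $n=\lfloor d/R\rfloor$, condition \eqref{eq:range} holds.

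Assign $R$ of the $d$ lines to each of the $n$ trees. On each of these lines, represent the nodes of the tree by closed intervals, so that the children of a node receive pairwise disjoint subintervals of its interval.

Let $P$ be any set of at most $Kn$ points. Let $N(P)$ consist of the nodes whose interval, on at least one of the $R$ lines of their tree, contains a point of $P$. Each point accounts for at most one node of each depth, so $N(P)$ is an obstacle.

Define a set $h(P)$ as follows. If the part $Z$ of $Z(N(P))$ lying in a given tree is non-empty, then on the $\rho$-th line of that tree $h(P)$ contains the interval of $\phi_\rho(Z)$. The set $h(P)$ is disjoint from $P$ and has at most one interval on each line. By Lemmas \ref{intersect} and \ref{choice}, any $p$ of the sets $h(P)$, not necessarily distinct, contain the interval of a common leaf on some line.

There are only finitely many distinct sets $h(P)$. They are non-empty, and no $Kn$ points cover them all. On every line missed by one of them, add to it a short interval disjoint from all other intervals used. This does not change the covering number, since a point in an added interval meets only one edge and can be moved to the original part of that edge. We obtain a hypergraph of separated $d$-intervals showing that
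$$f(p,d)>Kn\ge\tfrac12d\sqrt K\ge dK^{1/3}\ge d^{1+\frac1{39pL}}.$$
Since $L\le31\cdot3^{p/3}$, the theorem holds with $c=1/1300$.
\qed

\section{The threshold and the $(p,q)$ property}\label{sec:threshold}

\noindent{\em Proof of Theorem \ref{threshold}.}
Let $p\ge4$, and suppose that every $p$ or fewer edges of $H$ intersect and $\tau(H)>d$. Apply Lemma \ref{step} to all the lines, with $t=d$ and $m=2$. Here $a=2$, so we find two edges that intersect on at most $d/2$ lines.

Continue from these lines as in the proof of Theorem \ref{upper}, with $t=d$ and a partition of $p-2$ whose product is $E_{p-2}$. By \eqref{eq:power}, we obtain at most $p$ edges that have a common point on fewer than $d\,2^{-E_{p-2}}$ lines. Hence $E_{p-2}<\log_2d$. It follows that
$$p_0(d)\le3\log_3\log d+O(1).$$

Conversely, for large $d$ let $p$ be the largest integer with $Cp^33^{p/3}\le\log d$. Then $p=3\log_3\log d-O(\log\log\log d)$, and Theorem \ref{lower} gives $f(p,d)>d$. Since $f$ is non-increasing in $p$, we conclude that $p_0(d)>p$.
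\qed

\medskip

\noindent{\em Proof of Corollary \ref{pq}.}
Take a maximal collection of disjoint subfamilies of $H$, each consisting of at most $m$ edges with no common point. There are at most $p-q$ of them. Indeed, $p-q+1$ such subfamilies would lie within a set of $p$ edges, and any $q$ of these $p$ edges would include one of the subfamilies entirely.

The edges of the chosen subfamilies therefore lie within a set of $p$ edges. By the $(p,q)$ property, this set is covered by $p-q+1$ points. By maximality, every $m$ or fewer of the remaining edges intersect, so they are covered by $f(m,d)$ points.
\qed

\section{Families of $d$-trees and graphs of bounded tree-width}\label{sec:trees}

For trees we replace Lemma \ref{step} by a fractional argument, using the following result.

\begin{theorem}[Alon, \cite{alon1}]\label{alon}
If every edge of a finite hypergraph $H$ is a non-empty union of at most $r$ subtrees of a fixed tree, then $\tau(H)\le r\tau^*(H)$.
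\end{theorem}

\noindent{\em Proof of Theorem \ref{trees}.}
First let the $G_i$ be trees, and root each of them. Put $t=2d^{E_p/(E_p-1)}$, and suppose that $\tau(H)>t$.

Let $J$ be a set of $r\ge1$ of the trees. Restricting the edges to $J$ cannot decrease the covering number. Join the trees of $J$ into one tree and apply Theorem \ref{alon} and linear programming duality. This gives a random edge of $H$ that contains each vertex of these trees with probability less than $r/t$.

Take $m\ge2$ independent copies of this edge. In a given tree of $J$, each copy has a vertex closest to the root. If the $m$ subtrees intersect, then the deepest of these $m$ vertices belongs to all of them. This has probability less than $m(r/t)^{m-1}$. Hence some $m$ edges share a vertex in only $r'<mr(r/t)^{m-1}$ trees of $J$. As $2m\le2^m$, we have
$$\frac{2r'}{t}<\Big(\frac{2r}{t}\Big)^m.$$
Iterating as in the proof of Theorem \ref{upper}, we find at most $p$ edges that share a vertex in fewer than $(t/2)(2d/t)^{E_p}=1$ trees, a contradiction.

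Now let each $G_i$ have a tree decomposition with bags of size at most $k+1$. As in \cite{alon1}, replace each connected subgraph of $G_i$ by the set of bags that meet it, which is a subtree of the decomposition. Edges that shared a vertex now share a bag. By the first part, at most $t$ bags cover the new hypergraph. Their union has at most $(k+1)t$ vertices and covers $H$.
\qed

\begin{thebibliography}{99}

\bibitem{AKZ} R. Aharoni, T. Kaiser and S. Zerbib, Fractional covers and matchings in families of weighted $d$-intervals, {\em Combinatorica} 37 (2017), 555--572.

\bibitem{alon} N. Alon, Piercing $d$-intervals, {\em Discrete Comput. Geom.} 19 (1998), 333--334.

\bibitem{alon1} N. Alon, Covering a hypergraph of subgraphs, {\em Discrete Math.} 257 (2002), 249--254.

\bibitem{AHLNVW} Y. Anbalagan, H. Huang, S. Lovett, S. Norin, A. Vetta and H. Wu, Large supports are required for well-supported Nash equilibria, in {\em Proc. APPROX/RANDOM 2015}.

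\bibitem{BMZ} A. Bj\"orner, J. Matou\v{s}ek and G. M. Ziegler, Using Brouwer's fixed point theorem, in {\em A Journey Through Discrete Mathematics}, Springer, 2017; arXiv:1409.7890.

\bibitem{hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, {\em J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{kaiser} T. Kaiser, Transversals of $d$-intervals, {\em Discrete Comput. Geom.} 18 (1997), 195--203.

\bibitem{KR} T. Kaiser and Y. Rabinovich, Intersection properties of families of convex $(n,d)$-bodies, {\em Discrete Comput. Geom.} 21 (1999), 275--287.

\bibitem{KS} C. Keller and S. Smorodinsky, New quantitative bounds for the $(p,q)$-theorem for unions of convex sets, arXiv:2608.13176.

\bibitem{KST} C. Keller, S. Smorodinsky and G. Tardos, Improved bounds on the Hadwiger--Debrunner numbers, {\em Israel J. Math.} 225 (2018), 925--945.

\bibitem{komiya} H. Komiya, A simple proof of K-K-M-S theorem, {\em Econom. Theory} 4 (1994), 463--466.

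\bibitem{MO} L. Mart\'inez-Sandoval and A. Olvera-Sampieri, Pushed colorful polytopal KKMS theorem and orthogonal star transversals, arXiv:2610.17157.

\bibitem{matousek} J. Matou\v{s}ek, Lower bounds on the transversal numbers of $d$-intervals, {\em Discrete Comput. Geom.} 26 (2001), 283--287.

\bibitem{talagrand} M. Talagrand, Are many small sets explicitly small?, in {\em Proc. 42nd ACM Symposium on Theory of Computing}, 2010, 13--36.

\bibitem{tardos} G. Tardos, Transversals of 2-intervals, a topological approach, {\em Combinatorica} 15 (1995), 123--134.

\bibitem{zerbib} S. Zerbib, The $(p,q)$ property in families of $d$-intervals and $d$-trees, {\em Discrete Math.} 342 (2019); arXiv:1703.02939.

\end{thebibliography}

\end{document}
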